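\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lnp}{\ln_{+}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large Jet Quenching without a Model of the Cronin Effect:\\
Optimal Bounds in $A+A$ at $\sqrt{s}=20$ and $200$ AGeV}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The smallest mean momentum loss compatible with given $p+p$ and $A+A$ hadron
spectra is found in closed form. The minimum is taken over all isotropic
Cronin kicks and all energy loss distributions, and it is attained. It
vanishes if and only if a logarithmically weighted yield is unsuppressed at
every threshold. A version of the test holds at finite rapidity in the parton
model with exact intrinsic $k_\perp$ kinematics. For a limited kick strength
we also find the exact range of the loss that the Cronin effect can hide. It
is narrow for RHIC spectra and wide for SPS spectra.
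\end{abstract}

Neutral pions from central $Au+Au$ collisions at $\sqrt s=200$ AGeV are
suppressed about fivefold between 5 and 20 GeV/c~\cite{phenix08}. At lower
beam energies the suppression of hadrons turns smoothly into an
enhancement~\cite{star}, as parton energy loss competes with the Cronin
effect~\cite{cronin}. Gyulassy and Levai~\cite{GL} studied this competition
by switching one kick distribution on and off in HIJING. They found SPS
spectra very sensitive to the kicks and RHIC spectra almost insensitive.
Later calculations refined both effects~\cite{VG}, again within particular
models.

The loss can also be estimated directly from data. PHENIX uses the shift
$S_{\rm loss}$ between the two spectra~\cite{phenix07}. Brewer, Milhano and
Thaler match cumulative spectra and obtain the quantile ratio
$Q_{AA}$~\cite{BMT}, which is a one-dimensional optimal transport~\cite{KMT}.
These quantities are proxies for the mean loss: they contain no kicks, and
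fluctuations bias them~\cite{BDMS}. Fits that include fluctuations assume a
form for the loss distribution~\cite{fits}. For the Cronin effect itself,
sum rules in the McLerran--Venugopalan model show that a deficit at low
$p_\perp$ is compensated elsewhere~\cite{KKT}.

These results leave open how much loss the spectra require when both the
kicks and the fluctuations are unknown. In this work we solve that problem
exactly. The answer is Eq.~(\ref{main}), and it holds at every beam energy.

We begin with the leading order parton model with intrinsic transverse
momenta~\cite{owens,wang}, written event by event as
\begin{equation}
d\sigma=\sum_{abcd} dx_a\,dx_b\,f_a f_b\;
d^2\kappa_a\,d^2\kappa_b\,g(\kappa_a,\kappa_b)\,
\frac{|{\cal M}|^2}{2\hat s_0}\,d\Phi_2\;D_{h/c}(z)\,dz .
\label{parton}
\end{equation}
Our conventions are as follows. The partons are massless and on shell,
$x_{a,b}$ are light-cone fractions, and $\hat s_0=x_ax_bs$. The scale $Q^2$
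and the soft cutoff are fixed by the underlying collinear event.

The kinematics of (\ref{parton}) can be solved exactly. Write transverse
vectors as complex numbers, and let $p=|p_\perp|$ and
$p^\pm=E\pm p_z=p\,e^{\pm y}$. A massless momentum corresponds to a spinor
$\lambda$ with $p^+=|\lambda_1|^2$, $p^-=|\lambda_2|^2$ and
$p_\perp=\lambda_2\bar\lambda_1$. Apply to all four partons of a collinear
event the map
\begin{equation}
\lambda_1'=\lambda_1+\frac{\bar\kappa_b}{p_b^-}\,\lambda_2,\qquad
\lambda_2'=\lambda_2+\frac{\kappa_a}{p_a^+}\,\lambda_1 .
\label{spinor}
\end{equation}
It gives the incoming partons transverse momenta $\kappa_a,\kappa_b$ at fixed
$x_a,x_b$. It is a Lorentz transformation times a dilation, so it conserves
momentum. It also leaves the dimensionless quantities $|{\cal M}|^2$ and
$d\Phi_2$ unchanged. An outgoing parton therefore keeps its weight and acquires
\begin{equation}
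p_\perp'=p_\perp+\frac{p^+}{p_a^+}\,\kappa_a+\frac{p^-}{p_b^-}\,\kappa_b
+\frac{\kappa_a\kappa_b}{\hat s_0}\,\bar p_\perp .
\label{exact}
\end{equation}
This is a polynomial in $\kappa_a,\kappa_b$ that does not contain their
complex conjugates.

Nuclear rescattering replaces $\kappa_{a,b}$ by $\kappa_{a,b}+q_{a,b}$.
Assume only that, given the $p+p$ event, the distribution of $(q_a,q_b)$ is
invariant under a common rotation $q_{a,b}\to q_{a,b}e^{i\phi}$. By
(\ref{exact}) the new transverse momentum is $P(e^{i\phi})$, where $P$ is a
polynomial and $P(0)$ is the value in $p+p$. A convex nondecreasing function
of $\ln|P|$ is subharmonic, so its average over $\phi$ is at least its value
at the origin. With $\lnp=\max(\ln,0)$, the step $p\to p'$ thus obeys
\begin{equation}
\av{\lnp(p'/t)}\ \ge\ \lnp(p/t)\qquad\hbox{for all }t>0 ,
\label{kick}
\end{equation}
where the average is conditional on everything before the step.

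We call \emph{any} step with property (\ref{kick}) a \emph{kick}. Besides
(\ref{exact}), this includes every isotropic transfer
$p_\perp\to p_\perp+re^{i\phi}$, where the distribution of $r$ may depend on
momentum, flavor, geometry and earlier collisions. Gaussian, Moli\`ere and
Glauber broadening are of this type. By optional stopping, it includes
Brownian motion of $p_\perp$ up to a stopping time of finite mean. It also
includes any step that raises $p$. The property survives $p\to zp$, so a kick
of the parton is a kick of its hadrons.

A \emph{loss} is any step with $p'\le p$, where $p'=0$ means absorption. Its
distribution is arbitrary. A \emph{history} alternates kicks and losses, any
of which may be trivial. The number of steps is random but finite, and the
largest momentum reached has a finite mean.

Let $\mu$ be the reference hadron spectrum, such as the binary scaled $p+p$
spectrum, and let $\nu$ be the $A+A$ spectrum. Both are distributions on $p>0$
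with finite multiplicities $M_\mu,M_\nu$ and finite $\av{p^2}$. A history
\emph{explains} $\nu$ if $\nu$ equals the final spectrum of the particles of
$\mu$ plus any non-negative extra yield. The extra yield allows for thermal
hadrons, recombination and fragments of radiated gluons. Changes of the
production weight, such as shadowing and isospin~\cite{jonas}, belong in
$\mu$. For now the spectra are integrated over rapidity, or refer to a
rapidity window that the steps conserve, or to a boost invariant plateau.

The relevant observables are
\begin{equation}
N_\mu(t)=\int_{p>t}d\mu,\qquad
G_\mu(t)=\int\lnp\frac pt\,d\mu=\int_t^\infty N_\mu(p)\,\frac{dp}p ,
\end{equation}
their analogues for $\nu$, and the deficit and its running maximum,
\begin{equation}
\delta(t)=G_\mu(t)-G_\nu(t),\qquad \delta^*(t)=\sup_{t'\ge t}\delta(t')\ \ge 0 .
\end{equation}
The loss is measured by the event averages
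\begin{equation}
W=\Big\langle\sum(p-p')\Big\rangle,\qquad
L(t)=\Big\langle\sum\Big[\lnp\frac pt-\lnp\frac{p'}t\Big]\Big\rangle ,
\end{equation}
where the sums run over all losses suffered by the particles of $\mu$. Thus
$W$ is the total momentum lost, and $L(t)$ is the total logarithmic loss
incurred above $t$. Since $\int_0^\infty\lnp(p/t)\,dt=p$, we have
$W=\int_0^\infty L\,dt$.

\medskip\noindent
{\bf Result 1.} \emph{Every history that explains $\nu$ has
$L(t)\ge\delta^*(t)$ for all $t$, and hence}
\begin{equation}
\boxed{\;W\ \ge\ W_{\min}=\int_0^\infty dt\;
\sup_{t'\ge t}\big[G_\mu(t')-G_\nu(t')\big]\;}
\label{main}
\end{equation}
\emph{One Brownian kick followed by one loss attains $L=\delta^*$ at all $t$
simultaneously, and needs no extra yield if $M_\nu\le M_\mu$. In particular,
$\nu$ can be explained without energy loss if and only if}
\begin{equation}
G_\nu(t)\ge G_\mu(t)\qquad\hbox{\emph{for all} }t>0 .
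\label{test}
\end{equation}

The bound follows by tracking $\lnp(p/t)$ through the history. Kicks do not
lower its mean, losses lower the total by $L(t)$, and the extra yield only
adds to it. The assumption on the largest momentum allows dominated
convergence in the number of steps. Hence $G_\nu\ge G_\mu-L$, that is,
$L\ge\delta$. Every term of $L(t)$ is nonincreasing in $t$, so
$L(t)\ge L(t')\ge\delta(t')$ for $t'\ge t$. This gives $L\ge\delta^*$.

To attain the bound we construct an intermediate spectrum $\beta$, reach it by
a kick, and then quench it. Regard all functions as functions of $x=\ln t$.
Since $dG/dx=-N$, a function is the $G$ of a unique spectrum exactly when it
is convex and nonincreasing, has bounded slope, and vanishes at $+\infty$. Put
\begin{equation}
H=G_\nu+\delta^*,\qquad G_\mu\le H\le G_\mu+G_\nu .
\end{equation}
This function is continuous and nonincreasing, and it vanishes at $+\infty$.

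It is also convex. If it were not, then for some chord $\ell$ of $H$ the
difference $H-\ell$ would have a positive maximum inside the interval of the
chord. Let $x_0$ be the rightmost point of maximum. If $H(x_0)>G_\mu(x_0)$,
then $\delta^*$ is constant near $x_0$. So $H-\ell$ is convex there, and
having an interior maximum it is locally constant. If $H(x_0)=G_\mu(x_0)$,
the convex function $G_\mu-\ell\le H-\ell$ has a maximum at $x_0$ and is
locally constant, so again $H-\ell$ is locally constant. Both cases contradict
the choice of $x_0$.

Thus $H=G_\beta$ for some spectrum $\beta$. The limit of $H/|x|$ as
$x\to-\infty$ gives $M_\beta=\max(M_\mu,M_\nu)$. The second moment of $\beta$
is finite, because
\begin{equation}
\int p^2\,d\beta=4\int_0^\infty G_\beta(t)\,t\,dt .
\label{second}
\end{equation}
Let $b$ consist of the $M_\mu$ hardest particles of $\beta$. Then
$G_b\ge G_\mu$. Indeed, $G_b=H$ where $N_\beta<M_\mu$, and at lower thresholds
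$G_b$ has slope $-M_\mu$, which is at least as steep as that of $G_\mu$.

Next we turn $\mu$ into $b$, using the method of Chacon and Walsh~\cite{CW}.
Take the tangents to $G_b$ of nonzero slope at rational $x$. Multiply each by
$\frac12,\frac23,\frac34,\dots$, and list the resulting lines as
$\ell_1,\ell_2,\dots$. They lie below $G_b$ and have slopes strictly between
$-M_\mu$ and $0$. The functions
\[
G_0=G_\mu,\qquad G_j=\max(G_{j-1},\ell_j)
\]
increase to $G_b$. Because of the slopes, the set where $\ell_j>G_{j-1}$ is a
bounded interval of $x$, that is, an annulus in the $p_\perp$ plane.

At stage $j$, let each particle in this annulus diffuse until it reaches the
boundary. Since $\ln p$ is harmonic, its mean is conserved, and $G$ is
unchanged outside the interval. No particles remain inside, so $G$ becomes
linear in $x$ there. The stage therefore changes $G_{j-1}$ into $G_j$.
Diffusion raises $\av{p^2}$ in proportion to the mean elapsed time, and by
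(\ref{second}) $\av{p^2}$ never exceeds its value for $b$. The total time thus
has a finite mean, and the momenta converge in mean square. Their limiting
spectrum has $G=G_b$ and so equals $b$.

Finally, add the particles $\beta-b$, of which there are none if
$M_\nu\le M_\mu$. Since $G_\beta-G_\nu=\delta^*$ is nonincreasing,
$N_\beta\ge N_\nu$. Move each particle of $\beta$ to the momentum of the same
rank in $\nu$, counting from the top, and absorb any surplus. No momentum
increases, so this is a loss, and it produces $\nu$. It has
$L\le G_\beta-G_\nu=\delta^*$, and the bound forces equality. This proves
Result 1.

A small example shows what (\ref{main}) adds to the known estimators. Let
$\mu$ be one particle at $p=2$, and let $\nu$ have weight $\frac12$ at each of
$p=1$ and $p=3$. The mean momentum is unchanged, while the downward quantile
shifts add up to $\frac12$. Eq.~(\ref{main}) gives
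\[
W_{\min}=\tfrac12\ln\tfrac43+\tfrac12\int_1^{4/3}\ln\frac4{3t}\,dt=\tfrac16 .
\]
The optimal history diffuses to $p=\frac43$ or $3$ and then moves $\frac43$ to
$1$. After its first step alone, $R_{AA}=0$ at $p=2$ and $Q_{AA}=\frac23$ for
half of the particles. So neither $R_{AA}<1$ nor $Q_{AA}<1$ at one momentum
proves energy loss. A single threshold with $G_\nu<G_\mu$ does.

For a loss per particle, apply Result 1 to the part $\mu_c$ of the reference
above a cut $p_c$, and count all other particles as extra yield. Then
$\Delta_{\min}=W_{\min}[\mu_c,\nu]/N_\mu(p_c)$ is the least mean loss of the
hadrons that would have appeared above $p_c$. Since $z\le1$, it also bounds
the mean loss of their parent partons from below.

In the RHIC regime $N_\nu\le N_\mu$ above $p_c$. Define $p_*\le p_c$ by
$N_\nu(p_*)=N_\mu(p_c)$. The deficit for $\mu_c$ rises up to $p_*$ and falls
beyond it. Using the identity
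\begin{equation}
t\,\delta(t)+\int_t^\infty\delta\,dt'=\int(p-t)_+\,(d\mu_c-d\nu)
\label{linear}
\end{equation}
at $t=p_*$, we find
\begin{equation}
\Delta_{\min}=\av{p}_{\mu,\;p>p_c}-\av{p}_{\nu,\;p>p_*} .
\end{equation}
In this regime the averaged quantile shift is therefore the exact minimum over
all Cronin models and all fluctuations. If $N_\mu\propto p^{-m}$ and
$R_{AA}=R$ above $p_*$, then
\begin{equation}
\Delta_{\min}=\frac{m}{m-1}\,p_c\,\big(1-R^{1/m}\big),
\label{power}
\end{equation}
and the last factor is the $S_{\rm loss}$ of Ref.~\cite{phenix07}.

The rounded PHENIX values $m=6.1$ and $R=0.2$~\cite{phenix07,phenix08}, with
$p_c=8$ GeV/c, give $p_*=6.1$ GeV/c and $\Delta_{\min}=2.2$ GeV/c. Raising $R$
to $0.3$, to allow for normalization and nuclear parton densities, gives
$1.7$ GeV/c. The unmeasured tail matters little, since (\ref{linear}) is a
lower bound on $W_{\min}$ at every $t$. With the same reference, even
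$R_{AA}=2$ above 20 GeV/c would lower the first figure only to $2.1$ GeV/c.
These numbers evaluate the formulas and are not fits to data.

We now lift the restriction on rapidity. The map (\ref{spinor}) moves
particles across any fixed rapidity window. It nevertheless respects weights
that are localized around a chosen $y_0$. Let $t_\pm=t\,e^{\pm y_0}$ and
\begin{equation}
w_0=\lnp\frac{p^+}{t_+}\;\lnp\frac{p^-}{t_-},\qquad
w_1=(p^+-t_+)_+\,(p^--t_-)_+ .
\end{equation}
Both vanish outside the wedge $p>t\,e^{|y-y_0|}$. Here $\mu$ and $\nu$ are
distributions in $p$ and $y$.

\medskip\noindent
{\bf Result 2.} \emph{Let each kick either conserve rapidity, or be of the
form (\ref{spinor}) with $q_a$ and $q_b$ independent and isotropic given the
event. Without energy loss, $\int w_0\,d\nu\ge\int w_0\,d\mu$. If the kicks
are followed by a loss $p\to(1-\epsilon)p$ at fixed $y$, and the conditional
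mean of $\epsilon$ never exceeds $\bar\epsilon$, then}
\begin{equation}
\int w_1(p,y)\,d\nu\ \ge\ \int w_1\big((1-\bar\epsilon)p,y\big)\,d\mu .
\label{wedge}
\end{equation}

To see this, consider any weight $h_+(p^+)\,h_-(p^-)$ in which $h_\pm\ge0$ are
convex nondecreasing functions of $\ln p^\pm$. This class is closed under
rescaling of $p$, and hence under fragmentation. At fixed $y$ such a weight is
a convex nondecreasing function of $\ln p$. It is then a constant plus a
positive mixture of the functions $\lnp(p/t')$, so a kick that conserves
rapidity cannot lower its mean. In (\ref{spinor}), $p^+$ depends only on $q_b$
and $p^-$ only on $q_a$. The average factorizes, and each factor is
subharmonic in its own variable, so again the mean cannot fall. This proves
the statement for $w_0$. The weight $w_1$ is moreover convex and nondecreasing
in $p$. By Jensen's inequality its mean after the loss is at least its value
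at $\epsilon=\bar\epsilon$. Applying the kick inequality to this rescaled
weight gives (\ref{wedge}).

Suppose that $d\mu=A(y)\,p^{-m-1}dp\,dy$ above $t$, with $m>2$ and any bounded
$A(y)$. The right side of (\ref{wedge}) is then
$(1-\bar\epsilon)^m\int w_1\,d\mu$. If $R_{AA}\le R$ in the wedge, it follows
that
\begin{equation}
\bar\epsilon\ \ge\ 1-R^{1/m},
\end{equation}
with equality for a fixed fractional loss and no kicks. For the values above
this is $23\%$. No plateau and no expansion in $\kappa/p$ has been used. The
wedge is narrow in practice. For constant $A$ and $y_0=0$, the weight
$w_0\,d\mu$ is distributed as $(1+m|y|)\,e^{-m|y|}$, and at $m=6.1$ the range
$|y|<1$ carries $99\%$ of it.

It remains to ask how much loss the Cronin effect can hide, which is the
comparison made in Ref.~\cite{GL}. This requires a limit on the kicks. We
return to the setting of Result 1 and consider isotropic transfers of lengths
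$r_j\le\bar r_j$. The \emph{envelope} $(\bar r_1,\bar r_2,\dots)$ is a finite
random list independent of the hard event. Given the list, $r_j$ may depend on
the past in any way, and the direction is then drawn uniformly. Factors
$z\le1$ and bounded $Q^2$ dependent Gaussian widths are covered. Let $\bar\mu$
be $\mu$ convoluted with the full envelope kick
$k_\perp=\sum_j\bar r_je^{i\phi_j}$, and put $R_G=G_\nu/G_\mu$ and
$C=G_{\bar\mu}/G_\mu$.

\medskip\noindent
{\bf Result 3.} \emph{If these kicks precede the losses and there is no extra
yield above $t$, then}
\begin{equation}
1-R_G(t)\ \le\ \frac{L(t)}{G_\mu(t)}\ \le\ C(t)-R_G(t).
\label{band}
\end{equation}
\emph{If $N_\nu\le\min(N_\mu,N_{\bar\mu})$ at and above $t$, every value in
this interval occurs in a history that reproduces $\nu$ above $t$.}
\medskip

Under these hypotheses $L(t)=G_\beta(t)-G_\nu(t)$ exactly, where $\beta$ is
the spectrum after the kicks. We already know that $G_\beta\ge G_\mu$. For the
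other side, fix the envelope and let
\[
V_j(p_\perp)=\Big\langle\lnp\Big(\Big|p_\perp+\sum_{l>j}\bar r_le^{i\phi_l}\Big|\Big/t\Big)\Big\rangle .
\]
Each $V_j$ is subharmonic, so its average over a circle grows with the radius.
Its average over radius $r_j$ is therefore at most its average over radius
$\bar r_j$, which is $V_{j-1}$. Iterating gives $G_\beta\le G_{\bar\mu}$, and
(\ref{band}) follows. To fill the interval, give the full envelope kick to a
random fraction of the particles and none to the rest. Then match ranks with
$\nu$ above $t$ and absorb the remainder.

The width $C-1$ can be computed. Let $k=|k_\perp|\le k_{\max}<t$, and let the
invariant reference spectrum $\rho(p)$ have one of two forms for
$p>t-k_{\max}$. Then $C=\av{c(k)}$, with
\begin{equation}
c(k)=\begin{cases}
{}_2F_1\big(\frac m2,\frac m2;1;k^2/t^2\big), & \rho\propto p^{-m-2},\\[2pt]
I_0(k/T), & \rho\propto K_0(p/T)\sim p^{-1/2}e^{-p/T}.
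\end{cases}
\end{equation}
For the first line, the binomial series and Parseval's identity give the ring
average of $\rho$ as $\rho(p)\sum_j[(\frac m2+1)_j/j!]^2(k/p)^{2j}$.
Integration against $\lnp(p/t)$ replaces $p$ by $t$ and multiplies term $j$ by
$m^2/(m+2j)^2$. For the second line, $\nabla^2\rho=\rho/T^2$, so the ring
average is $I_0(k/T)\,\rho(p)$.

Both functions are convex in $k^2$. Over all envelopes with given
$\av{k^2}=k_{\rm rms}^2$, we therefore have
\begin{equation}
c(k_{\rm rms})\ \le\ C\ \le\
1+\frac{k_{\rm rms}^2}{k_{\max}^2}\,\big[c(k_{\max})-1\big].
\label{C}
\end{equation}
The ends are attained by $k=k_{\rm rms}$ and by $k\in\{0,k_{\max}\}$. A tail
beyond $k_{\max}$ adds at most $M_\mu\av{k\,\theta(k-k_{\max})}/(t\,G_\mu)$ to
the upper bound, because the gradient of $\lnp(p/t)$ never exceeds $1/t$.

As an illustration, take $k_{\rm rms}=0.5$ and $k_{\max}=1$ GeV/c at both
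energies. Eqs.~(\ref{band}) and (\ref{C}) give the following exact ranges.
\begin{center}
\begin{tabular}{lcccc}
\hline
spectrum & $t$ (GeV/c) & $R_{AA}$ above $t$ & $c(k_{\max})$ & range of $L/G_\mu$\\
\hline
RHIC-like, $m=6$ & 8 & 0.2 & 1.15 & 0.80 to 0.84\\
SPS-like, $T=0.25$ GeV & 3 & 1 & 11.3 & 0 to 2.6\\
\hline
\end{tabular}
\end{center}
The contrast that Ref.~\cite{GL} found for one kick distribution thus holds
for this whole class, and for every form of the fluctuations of the loss. An
unsuppressed SPS spectrum neither proves a loss nor excludes a large one. The
test can be sharpened there by using a $p+A$ spectrum of matching target
thickness as $\mu$, since the kicks from the second nucleus again obey
(\ref{kick}).

In conclusion, the least energy loss required by a pair of inclusive spectra
is given by (\ref{main}), and (\ref{test}) is necessary and sufficient for it
to vanish. Neither statement can be improved without further dynamical input
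or further observables. The bound does not say whether the loss occurs in hot
or cold matter, and it is only as reliable as the reference. Since $W_{\min}$
grows with $\mu$ and falls with $\nu$, a lower estimate of the reference and
an upper estimate of the data give a conservative value. It can be evaluated
in this way for the beam energy scan~\cite{star} and, with the baselines of
Ref.~\cite{jonas}, for light ion collisions.

\section*{Acknowledgments}
The question comes from Ref.~\cite{GL}, and rank matching of spectra from
Ref.~\cite{BMT}. Recoil by a Lorentz transformation is standard in parton
showers~\cite{NS}. Gaussian smearing of steep spectra is treated in
Ref.~\cite{apan}. The equivalence between subharmonic inequalities and stopped
Brownian motion, which underlies (\ref{test}), is known in probability
theory~\cite{CW,GKL}. Related projection problems are studied in
Ref.~\cite{KR}. To our knowledge, the use of this equivalence for nuclear
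spectra, the minimum (\ref{main}), the finite rapidity inequalities and the
range (\ref{band}) are new.

\end{document}
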